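\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,left=2.5cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\title{Finite time blow-up for the supercritical fractional\\ Kadomtsev--Petviashvili equation with a smooth force}
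\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional KP-I equation with dispersion of order $\alpha$ is $L^2$-supercritical for $\alpha<\frac43$. For every $\frac12<\alpha<\frac43$ we construct smooth finite energy solutions on $\R^2$ which start from rest and become unbounded in finite time. They are driven by a force which is smooth in space and time and vanishes to infinite order at the blow-up time. This covers the KP-I version of the Benjamin--Ono equation and the whole supercritical range in which lumps exist. In the latter range the energy norm blows up as well, which is impossible for $\alpha>\frac43$. The solutions are line solitary waves that collapse in the transverse direction, and they realize a continuum of blow-up rates. The proof also applies to the generalized KP-I equations with cubic and quartic nonlinearity. We do not remove the force.
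\end{abstract}

\section{Introduction}

We study the formation of singularities for the equation
\begin{equation}\label{eq:fKP}
u_t+u^pu_x-\D_x^\alpha u_x-\partial_x^{-1}u_{yy}=\partial_xR ,
\end{equation}
where $u=u(t,x,y)$ is real, $(x,y)\in\R^2$, and $\D_x^\alpha$, $\partial_x^{-1}$ are the Fourier multipliers with symbols $|\xi|^\alpha$, $(\ii\xi)^{-1}$ in the variable dual to $x$. For $p=1$ and $R=0$ this is the fractional Kadomtsev--Petviashvili I (fKP-I) equation of \cite{LPS}, and $\alpha=1$ gives the KP-I version of the Benjamin--Ono equation. For $\alpha=2$ it is the generalized KP-I equation.

When $R=0$, the flow preserves the $L^2$-norm and the energy
\[
E_\alpha(u)=\int_{\R^2}\Big(\tfrac12(\D_x^{\alpha/2}u)^2+\tfrac12(\partial_x^{-1}u_y)^2-\tfrac{u^{p+2}}{(p+1)(p+2)}\Big)\,\dd(x,y).
\]
The energy space $X_{\alpha/2}$ is normed by $\|u\|_{L^2}+\|\D_x^{\alpha/2}u\|_{L^2}+\|\partial_x^{-1}u_y\|_{L^2}$. The scaling
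\[
u\mapsto\lambda^{\alpha/p}u(\lambda^{\alpha+1}t,\lambda x,\lambda^{(\alpha+2)/2}y)
\]
shows that, for $p<4$, the equation is $L^2$-critical at $\alpha=\frac{4p}{4-p}$ and energy critical at $\alpha=\frac{4p}{4+p}$. For $p=1$ these values are $\frac43$ and $\frac45$.

Borluk, Bruell and Nilsson \cite{BBN2} proved that the fKP-I equation has lump solutions for all $\alpha>\frac45$, including the supercritical range $\frac45<\alpha<\frac43$. In that range the conserved quantities do not control the energy norm, and the basic dynamical question is whether a smooth solution can collapse.

\subsection{Main results}

Throughout the construction we assume that
\begin{equation}\label{eq:H}
p\in\{1,2,3\},\qquad \alpha\le2,\qquad \frac p2<\alpha<\frac{4p}{4-p}.
\end{equation}
For $p=1$ this reads $\frac12<\alpha<\frac43$, and for $\alpha=2$ it allows $p=2,3$. Set $m=\frac2p-\frac1\alpha>0$ and fix $\beta$ with
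\begin{equation}\label{eq:beta}
\beta=(1+\delta)\frac{\alpha}{\alpha+1},\qquad 0<\delta\le\frac1{10},\qquad \beta(2m+1)<2 .
\end{equation}
The last condition holds for small $\delta$ precisely because the equation is $L^2$-supercritical.

Let $f(u)=u^{p+1}/(p+1)$, and let $Q_c(z)=c^{1/p}Q(c^{1/\alpha}z)$ be the even, positive ground state of $(c+\D^\alpha)Q_c=f(Q_c)$ on the line. A \emph{smooth force} is a function $R\in C^\infty(\R;H^\infty(\R^2))$. A \emph{smooth solution} on $[0,T)$ is a solution with $\partial_x^{-1}u\in C^\infty([0,T);H^\infty(\R^2))$.

\begin{theorem}[Blow-up]\label{thm:main}
Assume \eqref{eq:H} and \eqref{eq:beta}. There are $T>0$, a smooth force $R$ vanishing for $t\le0$ and for $t\ge T$, and a smooth solution $u$ of \eqref{eq:fKP} on $[0,T)$ with $u(0)=0$, such that as $t\uparrow T$
\begin{equation}\label{eq:rates}
\|u(t)\|_{L^\infty}\eqsim(T-t)^{-\beta/p},\qquad
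\|\D_x^{\alpha/2}u(t)\|_{L^2}^2\gtrsim(T-t)^{1-\beta(m+\frac32)},
\end{equation}
while $\|u(t)\|_{L^2}$ and $E_\alpha(u(t))$ have finite limits. Moreover, with the function $c$ of Proposition \ref{prop:front} and a smooth function $\mathcal X$,
\begin{equation}\label{eq:profile}
\sup_{(x,y)\in\R^2}\big|u(t,x,y)-Q_{c(t-T,y)}\big(x-\mathcal X(t,y)\big)\big|=o\big((T-t)^{-\beta/p}\big).
\end{equation}
\end{theorem}

The rate dictated by scaling corresponds to $\delta=0$, so all the rates in \eqref{eq:rates} are faster. The exponent $1-\beta(m+\frac32)$ is negative whenever $\alpha\ge\frac{4p}{4+p}$. For the fKP-I equation we obtain the following dichotomy.

\begin{theorem}[The threshold $\alpha=\frac43$]\label{thm:threshold}
Let $p=1$, $\frac45\le\alpha\le2$ and $\alpha\ne\frac43$. There is a smooth solution of \eqref{eq:fKP} with a smooth force whose $X_{\alpha/2}$-norm is unbounded on a finite time interval if and only if $\alpha<\frac43$.
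\end{theorem}

For $p=1$ the force can be traded for a perturbation of the linear wave speed.

\begin{corollary}\label{cor:medium}
Let $\frac12<\alpha<\frac43$. There are $T'<T$ and $g\in C([T',T];H^\infty)$, with $\|g(t)\|_{H^N}\lesssim_N(T-t)^N$ for all $N$, such that the homogeneous equation
\[
u_t+uu_x+(gu)_x-\D_x^\alpha u_x-\partial_x^{-1}u_{yy}=0
\]
has a solution with $\partial_x^{-1}u\in C([T',T);H^\infty)$ which satisfies \eqref{eq:rates}.
\end{corollary}

Earlier blow-up results for KP-I type equations rest on the transverse virial identity. For $\alpha=2$ and $p\ge4$ see Turitsyn and Falkovich \cite{TF} and Saut \cite{Saut}. Liu \cite{Liu} states an extension to $p\ge\frac43$ when $p$ is the ratio of an even to an odd integer, and Bozgan \cite{Bozgan} treats a fifth order equation. These results need no force, but they are obtained by contradiction and give neither a profile nor a rate. Blow-up in $L^\infty$ for $\alpha=2$ and $p\ge\frac43$ is conjectured on the basis of simulations \cite{KP,KS}; see \cite{BBN1} for simulations of the fKP-I equation. We know of no published construction of a collapsing solution of the two-dimensional equation \eqref{eq:fKP} in the range \eqref{eq:H}, with or without a smooth force.

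\medskip

\textbf{On the force:} Theorem \ref{thm:main} does not settle blow-up for $R=0$; the obstacle is described in Remark \ref{rem:open}. It is a statement of the same kind as the recent blow-up theorems with smooth forcing for incompressible fluids, see \cite{ABC,CM,LR} and the references therein, although the method is different. Since the force vanishes to infinite order at time $T$, the theorem also excludes a large class of a priori estimates for the unforced equation (Remark \ref{rem:apriori}).

\medskip

\textbf{On the collapse mechanism:} Consider a slowly modulated line wave $Q_c(x-X(t,y))$. To leading order its speed $c$ and transverse velocity $v$ satisfy
\begin{equation}\label{eq:euler}
c=X_t+X_y^2,\qquad v=2X_y,\qquad (c^m)_t+(vc^m)_y=0 .
\end{equation}
These are the equations of a gas with density $c^m$ and negative pressure. This geometric optics description of soliton self-focusing, and its linearization by the hodograph transform, are classical in the physics literature \cite{KiPe,OS,TZ}. We use smooth self-similar solutions of \eqref{eq:euler} with $c(t,0)\eqsim|t|^{-\beta}$. They exist when $\beta(2m+1)<2$. The modulation becomes slower and slower on the time scale of the soliton when $\delta>0$.

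Hierarchies of quasiclassical collapses of this type were found formally by Zakharov and Kuznetsov for the Schr\"odinger equation \cite{ZK}; see \cite{Kuz} for wave packets of the three-dimensional KP equation. Self-similar profiles for the hydrodynamic form of the focusing Schr\"odinger equation are constructed in \cite{CGSS}. An imploding gas also drives the defocusing blow-up of \cite{MRRS}.

\medskip

\textbf{On the correction of the ansatz:} The main work is to turn the line wave into a solution up to a flat error. A curved front emits long waves. Because the equation is nonlocal, these act back on the whole front, including the parts which are too slow to respond adiabatically before time $T$. Moreover, waves emitted early do not tend to zero at the singular point. We therefore do not expand in powers of $T-t$. Instead we build an approximate inverse of the linearized equation which gains a small power of $T-t$ and loses a fixed number of derivatives. A smoothing operator, in the spirit of the Nash--Moser method, makes the resulting iteration a contraction. The force is the part that the smoothing discards at the fixed point.

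\subsection{Notation and organization of the paper}

We write $A\lesssim B$ if $A\le CB$, and $A\eqsim B$ if $A\lesssim B\lesssim A$. We set $\la\xi\ra=(1+\xi^2)^{1/2}$. A hat denotes the Fourier transform in the variable $z$ across the front, and $\la\cdot,\cdot\ra$ is the pairing of $L^2(\R_z)$. We fix an even function $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. From \eqref{eq:H} and \eqref{eq:beta} one checks that
\begin{equation}\label{eq:num}
\tfrac13<\beta<\tfrac34,\qquad \tfrac\beta\alpha=1-\beta+\delta<\tfrac34,\qquad 2\delta<\tfrac\beta p<1-\tfrac\beta2 .
\end{equation}
Finally we put $a=\delta^2/400$.

Section \ref{sec:front} treats the one-dimensional ground state and the system \eqref{eq:euler}. Section \ref{sec:construction} contains the construction and the proofs of the main results. The estimate for the free equation is proved in the appendix.

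\section{The collapsing line wave}\label{sec:front}

\subsection{Preliminary results}

Let $L=L_c=c+\D^\alpha-Q_c^p$, and let $P=P_c$ be the orthogonal projection onto the span of $\partial_zQ_c$. We use the following theorem of Frank and Lenzmann \cite{FL}, which is classical for $\alpha=2$. The ground state $Q$ belongs to $H^{\alpha+1}(\R)$, the operator $L$ has exactly one negative eigenvalue, counted with multiplicity, and its kernel is spanned by $\partial_zQ_c$.

Since $p$ is an integer, $Q\in H^\infty$. All derivatives of $f(Q)$ are then integrable, so $\hat Q$ is continuous and rapidly decreasing. Note also that $\|Q_c\|_{L^2}^2=c^m\|Q\|_{L^2}^2$. Let $\cA_N$ be the space normed by $\sup_\xi\la\xi\ra^N|\hat g(\xi)|$. In the next two lemmas $c$ ranges over a compact subset of $(0,\infty)$.

\begin{lemma}\label{lem:inverse}
The map $c\mapsto Q_c$ is smooth into every $\cA_N$. For $N\ge1$ and $l\ge0$, the operator $(L+cP)^{-1}$ and all its $c$-derivatives are bounded for the norm $\sup_\xi\la\xi\ra^N\la\e\xi\ra^l|\hat g(\xi)|$, uniformly in $0\le\e\lesssim1$.
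\end{lemma}

\begin{proof}
The operator $L+cP$ is invertible on $L^2$. If $(L+cP)w=g$, then
\[
w=(c+\D^\alpha)^{-1}(g+Q_c^pw-cPw).
\]
The Fourier transform of $Q_c^pw$ is bounded because $w\in L^2$. Multiplication by $Q_c^p$ preserves weighted bounds of the stated type, and each use of the identity gains a factor $\la\xi\ra^{-\alpha}$. Finitely many steps give the bound for $(L+cP)^{-1}$.

For $N\ge2$ we can now apply the implicit function theorem to $Q_c=(c+\D^\alpha)^{-1}f(Q_c)$ in the algebra of even elements of $\cA_N$. This shows that $c\mapsto Q_c$ is smooth. Hence $L+cP-\D^\alpha$ is a smooth family of bounded operators, and the bounds for the derivatives follow.
\end{proof}

In the next lemma it matters that the power of $1+S$ does not depend on $j$.

\begin{lemma}\label{lem:resolvent}
For $\operatorname{Re}\lambda=1/S>0$ and integers $j,N\ge0$,
\[
\big\|\partial_c^j(\lambda-\partial_zL)^{-1}\big\|_{\cA_{N+2}\to\cA_N}\lesssim_{j,N}(1+S)^3(S|\lambda|)^j .
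\]
\end{lemma}

\begin{proof}
Let $\cB=(1-P)\partial_zL$. By the energy method, $\cB$ generates a group on each $H^s$, $s\ge0$. This group preserves $\la LW,W\ra$, $\la W,Q_c\ra$ and $PW$. We have $L\partial_cQ_c=-Q_c$, and $\la\partial_cQ_c,Q_c\ra>0$ because $m>0$. The standard coercivity argument \cite{Wein} therefore gives, for large $C$,
\[
\la LW,W\ra+C\la W,Q_c\ra^2+C\|PW\|_{L^2}^2\eqsim\|W\|_{H^{\alpha/2}}^2 .
\]
So the group is uniformly bounded on $H^{\alpha/2}$. Commuting with powers of $\cB$, which is elliptic of order $\alpha+1$, and interpolating, we get the same on $H^s$ for $s\ge1$. Thus $\mathcal R=(\lambda-\cB)^{-1}$ has norm $\lesssim S$ on these spaces.

We claim that $\partial_c\cB=\cB K_1+K_2\cB$, with smooth families $K_1,K_2$ of bounded operators on $H^s$. Denote $c$-derivatives by a prime. Since $L(L+cP)^{-1}=1-P$,
\[
\cB'=\cB(L+cP)^{-1}L'+(1-P)\partial_zPL'-P'\cB-P'P\partial_zL .
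\]
The first and third terms have the required form. Differentiating $L\partial_zQ_c=0$ and using that $Q_c'$ is even, we find $\la L'W,\partial_zQ_c\ra=\la\cB W,Q_c'\ra$. So the second term has the form $K_2\cB$. Differentiating $P\partial_zQ_c=\partial_zQ_c$ gives
\[
P'\partial_zQ_c=(1-P)\partial_zQ_c'=\cB(L+cP)^{-1}Q_c'.
\]
So the fourth term has the form $\cB K_1$, and the claim holds.

Consequently $\partial_c\mathcal R=(\lambda\mathcal R-1)K_1\mathcal R+\mathcal RK_2(\lambda\mathcal R-1)$. Since $S|\lambda|\ge1$, induction gives $\|\partial_c^j\mathcal R\|\lesssim S(S|\lambda|)^j$. The solution of $(\lambda-\partial_zL)W=H$ is
\[
W=\mathcal R(1-P)H+\lambda^{-1}P\big(\partial_zL\mathcal R(1-P)H+H\big).
\]
Hence $\|\partial_c^jW\|_{H^{N+1}}\lesssim(1+S)^2(S|\lambda|)^j\|H\|_{\cA_{N+2}}$. Finally,
\[
\hat W=\big(\lambda-\ii\xi(c+|\xi|^\alpha)\big)^{-1}\big(\hat H-\ii\xi\,\widehat{Q_c^pW}\big).
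\]
The $j$-th $c$-derivative of the first factor is $\lesssim S(S|\lambda|)^j$, and a product of two functions in $H^{N+1}$ lies in $\cA_{N+1}$. The lemma follows.
\end{proof}

\subsection{The self-similar front}

From now on the singular time is $t=0$, and $\tau=-t$. Let $\mathbb H=\{(t,y):t\le0\}\setminus\{(0,0)\}$.

\begin{proposition}\label{prop:front}
There is a solution $X\in C^\infty(\mathbb H)$ of \eqref{eq:euler} with $c>0$ on $\mathbb H$ and $X(\lambda t,\lambda^{1-\beta/2}y)=\lambda^{1-\beta}X(t,y)$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Let $\nu=2/\beta$, so that $\nu>\max\{2,2m+1\}$. Let $g$ be the even solution of
\[
G'+\nu(\nu-2m-1)(\cos\vartheta)^{2m+1}g=0,\qquad G=(\cos\vartheta)^{2m+1}g',\qquad g(0)=1 .
\]
As long as $g>0$, the function $G$ is strictly decreasing. Since $(\cos\vartheta)^{-2m-1}$ is not integrable at $\frac\pi2$, the function $g$ has a first zero $\vartheta_0\in(0,\frac\pi2)$. For $r>0$ and $|\vartheta|\le\vartheta_0$ define
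\[
c=r^2\cos^2\vartheta,\quad v=\sqrt{8m}\,r\sin\vartheta,\quad t=-r^{-\nu}g(\vartheta),\quad
Z=\sqrt{2/m}\,\frac{r^{2m+1-\nu}G(\vartheta)}{\nu-2m-1}.
\]
Then $rZ_r=\sqrt{2/m}\,c^{m+1/2}t_\vartheta$ and $Z_\vartheta=-\sqrt{2/m}\,c^{m+1/2}rt_r$. In the variables $(c,v)$ this reads $Z_c=2c^mt_v$ and $mZ_v=-c^{m+1}t_c$. Equivalently, the two forms
\[
c^{-m}\dd Z+v\,\dd t,\qquad v\,\dd Z+\tfrac{2}{m+1}c^{m+1}\dd t
\]
are closed.

The Jacobian of $(t,Z)$ does not vanish, because $g$ and $g'$ have no common zero. The quotient $Z/|t|^{1-(2m+1)/\nu}$ depends only on $\vartheta$, and decreases strictly from $+\infty$ to $-\infty$. Hence $(r,\vartheta)\mapsto(t,Z)$ is a diffeomorphism onto $\mathbb H$.

The first form is homogeneous of degree $1-\nu$ in $r$, so it has the primitive $y=(c^{-m}rZ_r+vrt_r)/(1-\nu)$. At fixed $t$ we have $y_Z=c^{-m}>0$. At $\vartheta=\pm\vartheta_0$ the function $y$ has the sign of $Z$, so by homogeneity $y\to\pm\infty$ as $Z\to\pm\infty$. Thus $(r,\vartheta)\mapsto(t,y)$ is also a diffeomorphism onto $\mathbb H$.

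In the variables $(t,y)$, closedness of the two forms means that $(c^m)_t+(vc^m)_y=0$ and $v_t+vv_y=2c_y$. By the latter equation the form $\frac v2\,\dd y+(c-\frac{v^2}4)\,\dd t$ is closed. It is homogeneous of degree $2-\nu\ne0$ in $r$, and we let $X$ be its homogeneous primitive.
\end{proof}

We attach to the front the scales
\begin{equation}\label{eq:scales}
\varrho=c^{-1/\beta},\qquad \ell=\varrho^{1-\beta/2},\qquad d=c^{-1/\alpha}=\varrho^{1-\beta+\delta},\qquad h=\frac{d}{c\tau}=\frac{\varrho^{1+\delta}}\tau .
\end{equation}
By homogeneity, $\ell\eqsim\tau^{1-\beta/2}+|y|$, $\varrho\gtrsim\tau$, $|v|\lesssim\ell/\varrho$ and $|\partial_t^i\partial_y^jX|\lesssim\varrho^{1-\beta-i}\ell^{-j}$. So $\varrho$ and $\ell$ are the scales on which the front varies in $t$ and $y$. The soliton has width $d$, and $h$ compares its internal time $d/c$ with the remaining time $\tau$.

For a positive weight $M$, let $S_n(M)$ be the Banach space of functions with
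\[
\tau^i\ell^j|\partial_t^i\partial_y^jg|\lesssim M\qquad\text{for } i+j\le n .
\]
Put $\nabla_t=\partial_t+v\partial_y$. Replacing $X$ by $X+\sigma$ changes $c$ and $v$ into
\[
\tilde c=c+c_1,\qquad c_1=\nabla_t\sigma+\sigma_y^2,\qquad \tilde v=v+2\sigma_y .
\]
The part of $(\tilde c^{\,m})_t+(\tilde v\tilde c^{\,m})_y$ which is linear in $\sigma$ equals $c^m\cM\sigma$, where $\cM$ is the elliptic operator
\[
\cM\sigma=m\nabla_t\big(c^{-1}\nabla_t\sigma\big)+2c^{-m}\partial_y(c^m\sigma_y).
\]

\begin{lemma}\label{lem:modulation}
There are $k\in(\delta-a,\delta-\frac a2)$, an integer $C$ and a linear map $e\mapsto\sigma$ with the following property. Let $\tau_0$ be small, and let $e\in S_{n+C}(\varrho^{\delta-a/2}/\tau)$ be supported in $\{h\le1,\ \tau\le2\tau_0\}$. Then $\cM\sigma=e$ and
\[
\sigma\in S_n(c\varrho^{1+k}),\qquad \nabla_t\sigma\in S_n(c\varrho^k),\qquad \nabla_t^2\sigma-\tfrac cme\in S_n(c\varrho^{k-1}).
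\]
For each $n$ the corresponding operator norms tend to zero with $\tau_0$.
\end{lemma}

\begin{proof}
Use the coordinates $(s,\vartheta)\in\R\times[-\vartheta_0,\vartheta_0]$ with $s=\log\varrho$, and write $\sigma=c\varrho\psi$. By homogeneity, $\mathcal L\psi=\varrho\cM(c\varrho\psi)$ defines an elliptic operator whose coefficients are real, smooth and independent of $s$. For such an operator,
\[
\mathcal L:\mathrm e^{ks}(H^2\cap H^1_0)\to\mathrm e^{ks}L^2
\]
is an isomorphism for all $k$ outside a discrete set \cite{AN,Kon}. Choose such a $k$ in the given interval.

Let $\mathfrak b=\vartheta_0^2-\vartheta^2\eqsim\tau/\varrho$. The spaces $S_n$ can equivalently be defined by the vector fields $\partial_s$ and $\mathfrak b\partial_\vartheta$. The right-hand side $\varrho e$ lies in $S_{n+C}(\varrho^{\delta-a/2}/\mathfrak b)$. It is supported where $\mathfrak b\gtrsim\varrho^\delta$ and $\varrho\lesssim\tau_0^{1/2}$.

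Let $A_0(\vartheta)>0$ be the coefficient of $\partial_\vartheta^2$ in $\mathcal L$. For each $s$, solve $A_0\partial_\vartheta^2\psi_1=\varrho e$ with Dirichlet conditions. The $s$-derivatives of $\psi_1$, of $\partial_\vartheta\psi_1$, and hence of $\varrho e-\mathcal L\psi_1$, are bounded by $\varrho^{\delta-a/2}|\log\varrho|$ and supported in $\varrho\lesssim\tau_0^{1/2}$. They are therefore small in $\varrho^kL^\infty\cap\varrho^kL^2$.

Next solve $\mathcal L\psi_2=\varrho e-\mathcal L\psi_1$ by the isomorphism, which commutes with $\partial_s$, and put $\psi=\psi_1+\psi_2$. Sobolev's inequality gives $|\partial_s^j\psi|+|\partial_s^j\partial_\vartheta\psi|\lesssim\varrho^k$ with a fixed loss of derivatives. The equation expresses $\mathfrak b\partial_\vartheta(\partial_\vartheta\psi)$ through $\mathfrak b\varrho e$ and terms of order at most two with at most one $\vartheta$-derivative. By induction on the number of factors $\mathfrak b\partial_\vartheta$, we obtain $\psi,\partial_s\psi,\partial_\vartheta\psi\in S_n(\varrho^k)$ with no further loss. This gives the first two bounds, and the third follows from $\cM\sigma=e$.
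\end{proof}

\section{Construction of blow-up solutions}\label{sec:construction}

We look for $u(t,x,y)=U(t,z,y)$ with $z=x-X(t,y)-\sigma(t,y)$. The left-hand side of \eqref{eq:fKP} becomes
\begin{equation}\label{eq:E}
\cE=\cT_\sigma U+\partial_z\big(f(U)-(\tilde c+\D^\alpha)U\big),\qquad
\cT_\sigma=\partial_t+\tilde v\partial_y+\tfrac12\tilde v_y-\partial_z^{-1}\partial_y^2 .
\end{equation}
Write $\cT=\cT_0$ and $\cP=\cT-\partial_z(c+\D^\alpha)$. Our ansatz is
\begin{equation}\label{eq:ansatz}
U=\Pi q+w,\qquad q=\chi(y)Q_{\tilde c}(z),\qquad \Pi=1-\chi(\D).
\end{equation}
The filter $\Pi$ enforces the zero mass constraint. Let $q_0=\chi(y)Q_c$ and $V=q_0^p$. For $|y|\le1$ we have $\cP+\partial_zV=\cT-\partial_zL$ as operators.

We work on $0<\tau\le\tau_1$, where $\tau_1$ is small and fixed. Both $\sigma$ and $w$ will be linear functions of a single unknown $F$, supported in $\tau\le2\tau_0\ll\tau_1$. All constants are independent of $\tau_0$.

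\subsubsection*{Function spaces.}

For a real function $g(t,z,y)$ and a weight $M(t,y,\xi)$, we write $g\in S_n(M)$ if
\[
\la\tau\xi\ra^l\tau^i\ell^j|\partial_t^i\partial_y^j\hat g|\lesssim M\qquad\text{for } i+j+l\le n .
\]
We use the weights
\begin{gather*}
A=\varrho^\delta c^{1/p},\qquad B=\frac{\varrho^\delta c^m}\tau,\qquad c_0=\tau^{-\frac\alpha{\alpha+1}},\qquad \Omega=\frac1\tau+|\xi|(c+|\xi|^\alpha),\\
\Gamma=\frac1{\la\xi\ra\la\tau\xi\ra(1+\min\{|\xi|,1\}y^2)},\qquad
\Lambda=\frac d{\la d\xi\ra\la\tau\xi\ra},\qquad \omega=A\Gamma\min\{|\xi|,1\}.
\end{gather*}
Corrections are measured by $\omega$ and errors by $\Omega\omega$. The weight $\Lambda$ describes functions localized near the front. Let $\cY_n$ be the Banach space of all
\[
F\in S_n(\Omega\omega)\quad\text{such that}\quad\la F,Q_c\ra\in S_n(\varrho^{-a/2}B)\ \text{ on }\{h\le1\}.
\]

We adopt the following convention. For a function $g$ depending on $F$, the statement $g=O(M)$ means that $F\mapsto g$ is bounded and Lipschitz from bounded subsets of $\cY_{n+C}$ to $S_n(|\log\tau|^CM)$ for every $n$, with $C$ \emph{independent of $n$}. We call $g$ \emph{negligible} if $g=O(\tau^\kappa\Omega\omega)$ for some $\kappa>0$.

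Where $h\lesssim\varrho^{-a}$ we have $\tau\lesssim\varrho\lesssim\tau^{1/2}$. There $\chi(y)=1$, and a gain of a power of $\varrho$ is a gain of a power of $\tau$. Elsewhere we use that
\begin{equation}\label{eq:gain}
\frac c{c_0}=h^{-\frac\alpha{\alpha+1}},\qquad
\varrho^j\Big(\frac c{c+c_0}+\frac\tau\varrho\Big)\lesssim\tau^{j/2}\quad\text{for }0<j\le\delta .
\end{equation}
The inequality follows by considering $h\le1$ and $h\ge1$ separately.

\begin{lemma}\label{lem:rules}
Let $M,M'$ be weights independent of $\xi$. In (c) and (d) assume $|y|\le2$, and in (e) assume $h\lesssim1$.
\begin{itemize}
\item[(a)] $O(M\Gamma)\,O(M'\Gamma)=O(MM'\Gamma)$. If $g=O(M\Gamma)$, then $|g|\lesssim|\log\tau|^CM$.
\item[(b)] $\partial_zO(MA\Gamma)=O\big(M(c+c_0+|\xi|^\alpha)^{-1}\Omega\omega\big)$.
\item[(c)] $\Lambda\lesssim\Gamma$, $(c\partial_c)^i(d\partial_z)^jQ_c\in S_n(c^{1/p}\Lambda)$, and $V\,O(M\Gamma)=O(cM\Lambda)$.
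\item[(d)] If $g=O(MA\Lambda)$, then $\Pi g=O(M\omega)$, and also
\[
\Pi g=O\Big(\frac{Md}{c+c_0}\Omega\omega\Big),\qquad (1-\Pi)g=O(MdA\Gamma),\qquad \partial_z^{-1}\Pi g_{yy}=O(M\varrho^{\delta-1}\omega).
\]
\item[(e)] $\la O(MA\Gamma),Q_c\ra=O(M\tau B)$ and $\la O(M\Omega\omega),Q_c\ra=O(MB/h)$. The same holds with $(c\partial_c)^iQ_c$ in place of $Q_c$, evaluated at any speed comparable to $c$.
\end{itemize}
No logarithm is lost in (b) and (d).
\end{lemma}

\begin{proof}
In a convolution evaluated at $\xi$, one of the two frequencies has size at least $|\xi|/2$. Since $\Gamma$ is decreasing and doubling in $|\xi|$, and $\int\Gamma\,\dd\xi\lesssim|\log\tau|$, we get (a). Part (b) follows from $\Omega\gtrsim\la\xi\ra(c+c_0+|\xi|^\alpha)$, a consequence of Young's inequality.

For $|y|\le2$ we have $\tau\lesssim d\lesssim1$. By Lemma \ref{lem:inverse} and scaling, the Fourier transforms of $(c\partial_c)^i(d\partial_z)^jQ_c$ and of $V$ are bounded by $c^{1/p}d\la d\xi\ra^{-N}$ and $cd\la d\xi\ra^{-N}$ for every $N$. For the product in (c), bound $\hat V$ by $cd$ if $|d\xi|\le1$, and otherwise split the convolution as in (a).

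Part (d) is a comparison of weights, using $d/\ell^2=\varrho^{\delta-1}$. Part (e) follows from Plancherel's identity, together with $Ac^{1/p}d=\tau B$ and $c/d=1/(\tau h)$.
\end{proof}

A \emph{box} is a set on which $\tau\eqsim\tau_*$ and $\ell\eqsim\ell_*$, for dyadic numbers $\tau_*$ and $\ell_*\gtrsim\tau_*^{1-\beta/2}$. On a box we use the variables $s=t/\tau_*$ and $Y=y/\ell_*$. For fixed $\xi$, all our weights are essentially constant on a box. We fix a dyadic partition of unity in $\tau$ and $\ell$.

\subsubsection*{The linear problem.}

The following estimate for the free equation is proved in the appendix.

\begin{lemma}\label{lem:free}
The solution $b$ of $\cP b=F$ which vanishes for $\tau\ge2\tau_0$ satisfies $b=O(\omega)$ and $\partial_z^{-1}b_{yy}=O(\omega/\tau)$.
\end{lemma}

We divide the front into an adiabatic, an intermediate and a frozen part by means of
\[
\chi_1=\chi(h\varrho^{-a}),\qquad \chi_2=\chi(h\varrho^a)-\chi(h\varrho^{-a}),\qquad \chi_3=1-\chi(h\varrho^a).
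\]
Let $\theta=(\min\{\varrho,1\}/\tau)^{\delta/30}$. Then $1\lesssim\theta\le\tau^{-\delta/30}$, and $\theta\le\varrho^{-\delta^2/30}$ where $h\le1$.

\begin{proposition}\label{prop:linear}
There is a linear map $F\mapsto w$ such that
\begin{itemize}
\item[(i)] $w=O(\theta\omega)$ and $\partial_z^{-1}w_{yy}=O(\theta\omega/\tau)$;
\item[(ii)] $\cP w+\partial_z(Vw)-F$ is negligible;
\item[(iii)] $\la\cT w,Q_c\ra=\chi_2\la F,Q_c\ra+O(B)$ on $\{h\le1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $w=b+\Pi w_1+\Pi w_2$, with $b$ from Lemma \ref{lem:free}. Then $\cT b=O(\omega/\tau)$ and $Vb=O(cA\Lambda)$. Since $L\partial_zQ_c=0$, on $\{h\le1\}$ we have
\begin{equation}\label{eq:pair}
\la Vb,\partial_zQ_c\ra=\la F-\cT b,Q_c\ra=\la F,Q_c\ra+O(B).
\end{equation}
The error left by $b$ in (ii) is $(\chi_1+\chi_2+\chi_3)\partial_z(Vb)$. We treat its three parts separately.

\emph{The frozen part.} On the support of $\chi_3$ we have $h\ge\varrho^{-a}$, and hence $h\ge\tau^{-a/2}$. By Lemma \ref{lem:rules}(b) and \eqref{eq:gain}, $\chi_3\partial_z(Vb)$ is negligible.

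\emph{The adiabatic part.} Let $w_1=\chi_1(L+cP)^{-1}(Vb)$. Lemma \ref{lem:inverse}, rescaled and with $\e=\tau/d$, gives $w_1=O(A\Lambda)$. Since $Lw_1=\chi_1(1-P)(Vb)$,
\[
(\cT-\partial_zL)\Pi w_1+\chi_1\partial_z(Vb)=\cT\Pi w_1+\partial_zL(1-\Pi)w_1+\chi_1\partial_zP(Vb).
\]
The first two terms on the right are $O(h\Omega\omega)$ by Lemma \ref{lem:rules}(b),(d), because $d\lesssim\varrho^\delta\lesssim h$. By \eqref{eq:pair} and the definition of $\cY_n$,
\[
P(Vb)=O(\varrho^{-a/2}B)\,d^2c^{-m}\partial_zQ_c=O(h\varrho^{-a/2}cA\Lambda).
\]
So the third term is $O(h\varrho^{-a/2}\Omega\omega)$. All three terms are supported in $h\le2\varrho^a$, and are therefore negligible.

\emph{The intermediate part.} Let $H=-\chi_2\,\partial_z\chi(\varrho^ad\D)(Vb)$. By Lemma \ref{lem:rules}(b), $\chi_2\partial_z(Vb)+H=O(\varrho^{a\alpha}\Omega\omega)$, which is negligible on the support of $\chi_2$. Put $\bar c(y)=c(0,y)$ and $\bar L=L_{\bar c}$. For each $y$, let $w_2$ solve
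\[
\partial_tw_2-\partial_z\bar Lw_2=H,\qquad w_2=0\ \text{ for }\tau\ge2\tau_0 .
\]
On the support of $H$ we have $\tau\le\varrho^{1+\delta-a}\ll\varrho$. So $\varrho$ stays comparable to $\varrho(0,y)$ at all later times. On the support of $w_2$ it follows that $|y|\le1$ and
\begin{equation}\label{eq:supp}
h\gtrsim\varrho^a,\qquad \tau/\varrho\lesssim\min\{\varrho^{\delta/2},\tau^{\delta/3}\},\qquad c-\bar c\in S_n(c\tau/\varrho).
\end{equation}

To estimate $w_2$, localize $H$ to a box. Rescale $z$ and $t$ by the values of $d$ and $d/c$ at one point of the box. The rescaled source is supported at times of size $S\eqsim1/h\lesssim\varrho^{-a}$ and at frequencies $\lesssim\varrho^{-a}$. Up to logarithms, its derivatives in $s$ and $Y$ have $\cA_{N+2}$-norm $\lesssim A\varrho^{-a(N+2)}$.

We solve by the Laplace transform on the line $\operatorname{Re}\lambda=1/S$. A derivative in $s$ costs a factor $S|\lambda|$. By Lemma \ref{lem:resolvent}, so does a derivative in $Y$ which falls on the resolvent. Each such factor is paid for by one $s$-derivative of the source, and two more derivatives make the inversion integral converge. At most $C|\log\tau|$ boxes contribute at a given point. Returning to the original variables, we obtain for every $N$
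\[
w_2=O\big(\varrho^{-5a}Ad\la\varrho^ad\xi\ra^{-N}\big),\qquad\text{hence}\qquad w_2=O(\varrho^{-6a}A\Lambda)=O(\theta A\Lambda).
\]
Here we used $\tau\lesssim\varrho^ad$ and \eqref{eq:supp}. Now
\begin{align*}
(\cT-\partial_zL)\Pi w_2-H={}&(\cT-\partial_t)\Pi w_2-\partial_z(L-\bar L)w_2\\
&+\partial_zL(1-\Pi)w_2-(1-\Pi)(\partial_z\bar Lw_2+H).
\end{align*}
The first two terms on the right are $O(\theta\tau\varrho^{-1}\Omega\omega)$, and the last two are $\partial_zO(\theta dcA\Gamma)$. By \eqref{eq:supp} and \eqref{eq:gain} their sum is negligible. This proves (ii), and (i) follows from Lemma \ref{lem:rules}(d).

Where $h\le1$, the same sum is $O(\varrho^{\delta/4}\Omega\omega)$, and hence $O(h\Omega\omega)$ by \eqref{eq:supp}. Pairing it with $Q_c$ and using the rapid decay of $\hat Q$, we find
\[
\la\cT\Pi w_2,Q_c\ra=\la H,Q_c\ra+O(B)=\chi_2\la Vb,\partial_zQ_c\ra+O(B).
\]
Since $\cT(b+\Pi w_1)=O(\omega/\tau)$, statement (iii) follows from \eqref{eq:pair}.
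\end{proof}

\subsubsection*{The nonlinear problem.}

Given $F$, let $w$ be as in Proposition \ref{prop:linear}. Let $\sigma$ be given by Lemma \ref{lem:modulation} with
\[
e=2\chi_1\la F,Q_c\ra/\|Q_c\|_{L^2}^2 .
\]
We restrict to the convex set of those $F$ for which
\begin{equation}\label{eq:small}
|\nabla_t\sigma|+\sigma_y^2\le\e_0c\qquad\text{for }|y|\le2,
\end{equation}
with a small constant $\e_0$. Then \eqref{eq:E} and \eqref{eq:ansatz} define $\cE=\cE(F)$. Lemma \ref{lem:modulation} gives
\begin{equation}\label{eq:c1}
c_1=O(c\varrho^k),\qquad \sigma_y=O(\ell\varrho^{k-1}),\qquad \nabla_tc_1=\tfrac cme+O(c\varrho^{k-1}).
\end{equation}

The natural solvability condition involves $q$, whereas the space $\cY_n$ is defined with $Q_c$. To pass from one to the other, set
\[
\zeta=\frac{\chi(4h)\,\Pi Q_c}{\la\Pi Q_c,Q_c\ra},\qquad JG=G+\la G,q-Q_c\ra\zeta .
\]
By Lemma \ref{lem:rules}(c),(d) we have $(B/h)\zeta\in S_n(\Omega\omega)$. For small $\e_0$ we have $|\la\zeta,q-Q_c\ra|\le\frac12$, so $J$ has the inverse
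\begin{equation}\label{eq:Jinv}
J^{-1}G=G-\frac{\la G,q-Q_c\ra}{1+\la\zeta,q-Q_c\ra}\,\zeta .
\end{equation}

\begin{proposition}\label{prop:nonlinear}
We have $\cE(0)\in\cY_n$ for all $n$. There are $\kappa>0$ and $n_0$ such that, for all $n$, the map
\[
\Psi(F)=F+\cE(0)-J\cE(F)
\]
is bounded and Lipschitz from bounded subsets of $\cY_{n+n_0}$ on which \eqref{eq:small} holds into $\tau^\kappa\cY_n$.
\end{proposition}

\begin{proof}
All expressions below are polynomial in $w$ and the derivatives of $\sigma$, with coefficients depending smoothly on $c_1/c$. Lemma \ref{lem:rules} therefore gives the Lipschitz bounds together with the bounds. Write
\[
\cE=\cT_\sigma\Pi q+\partial_zN_0+\big(\cP w+\partial_z(Vw)\big)+(2\sigma_y\partial_y+\sigma_{yy})w+\partial_zN_1,
\]
where
\[
N_0=f(\Pi q)-(\tilde c+\D^\alpha)\Pi q,\qquad N_1=f(\Pi q+w)-f(\Pi q)-Vw-c_1w .
\]

\emph{Step 1: $\Psi(F)$ is negligible.} For $|y|\le1$ we have $N_0=f(\Pi q)-f(q)+(1-\Pi)f(q)$, so
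\begin{equation}\label{eq:N0}
N_0=O(c^{1+1/p}d\Gamma)=O(\varrho^{1-\beta}cA\Gamma).
\end{equation}
This also holds for $1\le|y|\le2$, where $\varrho\eqsim1$, and $N_0=0$ for $|y|\ge2$.

For $|y|\le2$, the coefficient of $w$ in $N_1$ is $(\Pi q)^p-V-c_1$, which has size $c(\varrho^k+d)$. Each further factor $w$ replaces a factor $c^{1/p}$ by $\theta\varrho^\delta c^{1/p}$. Thus $N_1=O(\theta^4\varrho^kcA\Gamma)$ there. For $|y|\ge2$ we have $N_1=O(\theta^4A\Gamma)$. Finally, $(2\sigma_y\partial_y+\sigma_{yy})w=O(\theta\varrho^{k-1}\omega)$. By Lemma \ref{lem:rules}(b), \eqref{eq:gain} and $\theta^4\le\tau^{-2\delta/15}$, this term, $\partial_zN_0$ and $\partial_zN_1$ are negligible.

Next, $q_0\in S_n(\varrho^{-\delta}A\Lambda)$ and $(\nabla_t+\frac12v_y)q_0\in S_n(\varrho^{-1-\delta}A\Lambda)$. Since $d\varrho^{-1-\delta}=c$, Lemma \ref{lem:rules}(d) gives $\cT\Pi q_0\in S_n(\Omega\omega)$. Hence $\cE(0)\in S_n(\Omega\omega)$.

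By \eqref{eq:c1} we have $q-q_0=O(\varrho^{k-\delta}A\Lambda)$ and
\begin{equation}\label{eq:transport}
(\partial_t+\tilde v\partial_y+\tfrac12\tilde v_y)q-(\nabla_t+\tfrac12v_y)q_0=\tfrac cme\,(\partial_cQ)_{\tilde c}+O(\varrho^{k-1-\delta}A\Lambda).
\end{equation}
The first term on the right is $O(\varrho^{-a/2}\tau^{-1}A\Lambda)$ and is supported in $h\le2\varrho^a$. After applying $\Pi$ it is $O(h\varrho^{-a/2}\Omega\omega)$, which is negligible. The other contributions to $\cT_\sigma\Pi q-\cT\Pi q_0$ are negligible by Lemma \ref{lem:rules}(d) and \eqref{eq:gain} with $j=k$.

Together with Proposition \ref{prop:linear}(ii), this shows that $\cE-\cE(0)-F$ is negligible. In particular $\cE=O(\Omega\omega)$, so on $\{h\le1\}$
\begin{equation}\label{eq:Jerr}
\la\cE,q-Q_c\ra=O(\varrho^kB/h).
\end{equation}
Hence $J\cE-\cE$ is negligible too.

\emph{Step 2: $\la\Psi(F),Q_c\ra=O(B)$ on $\{h\le1\}$.} On this set $q=Q_{\tilde c}$. Since $L_{\tilde c}\,q_z=0$,
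\[
\la\cE,q\ra=\la\cT_\sigma\Pi q,q\ra+\la\cT_\sigma w,q\ra+\big\la\partial_z\big(N_0+f(\Pi q+w)-f(\Pi q)-q^pw\big),q\big\ra .
\]
In the last term, the function under $\partial_z$ is $O(McA\Gamma)$ with
\[
M=\varrho^{1-\beta}+\theta d+\theta^2\varrho^\delta\lesssim\varrho^\delta\cdot\frac\varrho\tau=h .
\]
So this term is $O(B)$ by Lemma \ref{lem:rules}(b),(e). By Proposition \ref{prop:linear}, the middle term equals
\[
\la\cT w,Q_c\ra+O(\theta\varrho^kB)=\chi_2\la F,Q_c\ra+O(B).
\]
In the first term, $\partial_z^{-1}\Pi q_{yy}$ is odd in $z$ and does not contribute. By \eqref{eq:transport} and Lemma \ref{lem:rules}(d),(e), dropping $\Pi$ from the rest costs $O(d\varrho^{-\delta}B)=O(B)$. By \eqref{eq:euler} and \eqref{eq:c1}, what remains is
\begin{align*}
\tfrac12\|Q\|_{L^2}^2\big((\tilde c^{\,m})_t+(\tilde v\tilde c^{\,m})_y\big)
&=\tfrac12\|Q_c\|_{L^2}^2\Big(\cM\sigma+O\big(\varrho^{k+\delta-a/2}\tau^{-1}+\varrho^{2k-1}\big)\Big)\\
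&=\chi_1\la F,Q_c\ra+O(B).
\end{align*}
Since $\chi_1+\chi_2=1$ on $\{h\le1\}$, we conclude that $\la\cE,q\ra=\la F,Q_c\ra+O(B)$. By \eqref{eq:Jerr},
\[
\la J\cE,Q_c\ra=\la\cE,q\ra-(1-\chi(4h))\la\cE,q-Q_c\ra=\la F,Q_c\ra+O(B).
\]
For $F=0$ this gives $\la\cE(0),Q_c\ra=O(B)$, which completes Step 2.

On $\{h\le1\}$ we have $B\lesssim\tau^{a/4}\varrho^{-a/2}B$. The proposition follows from the two steps, with $\kappa$ small enough to absorb the logarithms.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

Let $\e=\kappa/(2n_0+2)$. We define a smoothing operator $\cS$ as follows. Decompose a function by the partition of unity. To the piece on a box apply $\chi(\tau_*^\e|\D_{s,Y}|)$, and multiply by a cutoff which equals $1$ on the box and is supported in a slightly larger one. Then sum over the boxes. For functions of $z$, also apply $\chi(\tau^{1+\e}\D)$. For our weights $M$ and all $j,n\ge0$, the usual mollifier estimates show that
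\begin{equation}\label{eq:smoothing}
\cS:S_n(M)\to S_{n+j}(\tau^{-j\e}M),\qquad 1-\cS:S_{n+j}(M)\to S_n(\tau^{j\e}M)
\end{equation}
are bounded. To respect the second condition in $\cY_n$, set
\[
\tilde\cS G=\cS G+\big(\cS\la G,Q_c\ra-\la\cS G,Q_c\ra\big)\zeta .
\]
Then $\la\tilde\cS G,Q_c\ra=\cS\la G,Q_c\ra$ where $h\le\frac14$. Where $h\eqsim1$, the second condition in $\cY_n$ follows from the first by Lemma \ref{lem:rules}(e). Hence $\tilde\cS$ maps $\tau^\kappa\cY_n$ to $\tau^{\kappa/3}\cY_{n+n_0+1}$. By Proposition \ref{prop:nonlinear}, for every $n\ge n_0$ the map
\begin{equation}\label{eq:boot}
\tilde\cS\Psi:\cY_n\to\tau^{\kappa/3}\cY_{n+1}
\end{equation}
is bounded and Lipschitz on bounded sets on which \eqref{eq:small} holds.

Consider the equation
\begin{equation}\label{eq:fixed}
F=\chi(\tau/\tau_0)\big(\tilde\cS\Psi(F)-\cE(0)\big).
\end{equation}
Multiplication by $\chi(\tau/\tau_0)$ is bounded on $\cY_n$ uniformly in $\tau_0$. Take the closed ball of radius $1+\sup_{\tau_0}\|\chi(\tau/\tau_0)\cE(0)\|_{\cY_{n_0}}$ among the elements of $\cY_{n_0}$ supported in $\tau\le2\tau_0$. For small $\tau_0$, Lemma \ref{lem:modulation} shows that \eqref{eq:small} holds on this ball. By \eqref{eq:boot}, the right-hand side of \eqref{eq:fixed} maps the ball to itself, with Lipschitz constant $\lesssim\tau_0^{\kappa/3}$. So there is a fixed point $F$. Repeated use of \eqref{eq:boot} gives $F\in\cY_n$ for all $n$.

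For $\tau\le\tau_0$, equation \eqref{eq:fixed} says that
\[
J\cE(F)=(\tilde\cS-1)\Psi(F).
\]
We have $\Psi(F)\in\cY_n$ for all $n$, and
\[
(\tilde\cS-1)G=(\cS-1)G+\big((\cS-1)\la G,Q_c\ra-\la(\cS-1)G,Q_c\ra\big)\zeta .
\]
By \eqref{eq:smoothing} and \eqref{eq:Jinv}, we conclude that on $\tau\le\tau_0$
\begin{equation}\label{eq:flat}
\cE(F)\in S_n(\tau^N\Omega\omega)\qquad\text{for all }n,N .
\end{equation}

We now return to the variable $x$, and set $R=\partial_x^{-1}\cE(F)$. This multiplies Fourier transforms by $\mathrm e^{-\ii\xi(X+\sigma)}$. Every derivative of $X+\sigma$ of positive order is bounded by a power of $1/\tau$, uniformly in $y$. Also $\omega/|\xi|\lesssim\tau^{-1}\Gamma$, and
\[
\iint\Gamma^2\,\dd y\,\dd\xi\lesssim\int\la\xi\ra^{-2}\min\{|\xi|,1\}^{-1/2}\,\dd\xi<\infty .
\]
Therefore $\partial_x^{-1}u\in C^\infty([-\tau_0,0);H^\infty)$, and each norm $\|\partial_t^j\partial_x^{-1}u\|_{H^n}$ is bounded by a power of $1/\tau$. By \eqref{eq:flat}, $\|\partial_t^jR\|_{H^n}\lesssim\tau^N$ for all $j,n,N$. So $R$ extends smoothly by zero to $t\ge0$.

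By the equation, $E_\alpha'(u)=\D_x^\alpha u+\partial_x^{-2}u_{yy}-f(u)$ equals $\partial_x^{-1}u_t-R\in H^\infty$. Thus
\begin{equation}\label{eq:balance}
\frac{\dd}{\dd t}\|u\|_{L^2}^2=2\int_{\R^2}uR_x\,\dd(x,y),\qquad \frac{\dd}{\dd t}E_\alpha(u)=\int_{\R^2}E_\alpha'(u)R_x\,\dd(x,y).
\end{equation}
Both right-hand sides are bounded, so the mass and the energy have limits.

By \eqref{eq:c1}, Proposition \ref{prop:linear}(i) and Lemma \ref{lem:rules},
\[
U-q_0=O\big((\varrho^kc^{1/p}+\theta A)\Gamma\big)=O(\tau^{k-\beta/p}\Gamma).
\]
This gives \eqref{eq:profile} and the first half of \eqref{eq:rates}. For $|y|\le\tau^{1-\beta/2}$ we have $\varrho\eqsim\tau$, and the same bound gives
\[
\la U,\D^\alpha Q_c\ra=(1+o(1))\|\D^{\alpha/2}Q_c\|_{L^2}^2 .
\]
Hence $\|\D^{\alpha/2}U(t,\cdot,y)\|_{L^2}^2\gtrsim c^{m+1}$ for these $y$. Integration in $y$ gives the second half of \eqref{eq:rates}.

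Finally, replace $u$ by $\chi(4\tau/\tau_0)u$. This changes $R$ by a smooth $H^\infty$-valued function away from $t=0$, and makes $u$ and $R$ vanish near $t=-\tau_0$. Translating time by $T=\tau_0$ completes the proof. \hfill\qedsymbol

\subsubsection*{Proof of Theorem \ref{thm:threshold} and Corollary \ref{cor:medium}}

For $\frac45\le\alpha<\frac43$, blow-up of the energy norm is contained in \eqref{eq:rates}. Let $\alpha>\frac43$. Applying the embedding $X_{\alpha/2}\subset L^3$ of \cite[Lemma 1.1]{LPS} to $\lambda_0u(\lambda_1x,\lambda_2y)$ and optimizing, we get
\[
\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{\frac52-\frac2\alpha}\|\D_x^{\alpha/2}u\|_{L^2}^{\frac2\alpha}\|\partial_x^{-1}u_y\|_{L^2}^{\frac12}.
\]
By \eqref{eq:balance}, on a finite time interval the mass is bounded and $\frac{\dd}{\dd t}E_\alpha(u)\lesssim1+\|u\|_{X_{\alpha/2}}$. Since $\frac2\alpha+\frac12<2$, we have $\|u\|_{X_{\alpha/2}}^2\lesssim C+E_\alpha(u)$. Gr\"onwall's inequality then bounds the energy norm, which proves Theorem \ref{thm:threshold}.

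For the corollary, let $u$ and $R$ be as in Theorem \ref{thm:main} with $p=1$. Let $g$ solve \eqref{eq:fKP} with the same force and with $g(T)=0$. The linear part is skew-adjoint, so the energy method (cf.\ \cite[Section 2.2]{LPS}) gives $g\in C([T',T];H^\infty)$ for some $T'<T$, with $\|g(t)\|_{H^N}\lesssim\int_t^T\|R\|_{H^{N+1}}$. Duhamel's formula gives $\partial_x^{-1}g\in C([T',T];H^\infty)$. The difference $u-g$ is the required solution. \hfill\qedsymbol

\begin{remark}[A priori estimates for the unforced equation]\label{rem:apriori}
Let $\mathcal H\ge0$ be a $C^1$ functional on $\{u:\partial_x^{-1}u\in H^n\}$ whose differential grows at most polynomially in $\|\partial_x^{-1}u\|_{H^n}$. Suppose that its derivative along the unforced vector field is at most $C(1+\mathcal H)$, whenever that vector field lies in this space. Along the solutions of Theorem \ref{thm:main} the norms grow polynomially and the force is flat, so $\mathcal H$ stays bounded. Hence no such functional controls the $L^\infty$-norm in the range \eqref{eq:H}.
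\end{remark}

\begin{remark}[What remains open]\label{rem:open}
Line solitary waves of the fKP-I equation are transversely unstable \cite{BBN1}. Along our solutions one expects perturbations to be amplified by factors as large as $\exp(C\tau^{-\delta})$. The flat error \eqref{eq:flat} therefore cannot be removed by a Gr\"onwall argument. Reaching $R=0$ would require solving the linearized equation also at the transverse frequencies discarded by $\cS$, and we have not done this. The critical case $\alpha=\frac43$ is not covered either, since the interval \eqref{eq:beta} is then empty.
\end{remark}

\appendix
\section{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Fix $\xi>0$; negative frequencies follow by complex conjugation. On the Fourier side $\cP$ becomes
\[
\cP_\xi=\nabla_t+\tfrac12v_y-\ii\xi(c+\xi^\alpha)+\tfrac\ii\xi\partial_y^2
=\mathrm e^{\ii\xi X}\big(\partial_t-\ii\xi^{\alpha+1}+\tfrac\ii\xi\partial_y^2\big)\mathrm e^{-\ii\xi X}.
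\]
So the forward problem is uniquely solvable in $L^2(\R_y)$. Since $\ell^2\gtrsim\tau^{2-\beta}$ and $(1-\beta)(\alpha+1)<1$, we have
\begin{equation}\label{eq:low}
\Omega\lesssim1/\tau\qquad\text{whenever }\xi\ell^2\lesssim\tau .
\end{equation}

Fix a slightly enlarged box, contained in $\{-8<s<0,\ |Y|\lesssim1\}$. Mark the values of weights on it by a star, and put
\[
\Xi=\xi\ell_*^2/\tau_*,\qquad \Theta=\tau_*\xi c_*\eqsim\Xi(\tau_*/\varrho_*)^2,\qquad \lambda=1+\Xi^{-1/2}.
\]
We say that $G$ has frequency $\mu\ge1$ if $|\partial_{s,Y}^\gamma G|\lesssim_\gamma\mu^{|\gamma|}$ for all $\gamma$. Let $G$ have frequency $\mu$ and be supported in the box, and let $\phi$ be the forward solution of $\cP_\xi\phi=G$. We shall prove that for $-8\le s<0$ and all $y$,
\begin{equation}\label{eq:claim}
\tau^i\ell^j|\partial_t^i\partial_y^j\phi|\lesssim_{i,j}\bar\mu^{\,i+j+C}\,\Omega_*^{-1}\lambda^{-1}\la Y/\lambda\ra^{-3},
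\end{equation}
with $C$ independent of $i,j$. We do this first with $\bar\mu=\mu+\Xi$, then with $\bar\mu=\mu+\Theta$, and finally with $\bar\mu=\mu$.

\emph{Step 1: $\bar\mu=\mu+\Xi$.} In this step $G$ may be nonzero up to $s=0$, provided that $\varrho\eqsim\varrho_*$ on its support. Since $\xi\varrho_*^{1-\beta}\lesssim\Xi$, the function $\mathrm e^{-\ii\xi X}G$ has frequency $\bar\mu$. Let $\tilde G(s,\eta)$ be its Fourier transform in $Y$. The Fourier transform of $\varphi=\mathrm e^{-\ii\xi X}\phi$ is
\[
\tilde\varphi(s,\eta)=\tau_*I(s,\varpi,\eta),\qquad I=\int_0^\infty\mathrm e^{\ii\varpi r}\tilde G(s-r,\eta)\,\dd r,\qquad \varpi=\tau_*\xi^{\alpha+1}+\eta^2/\Xi .
\]
The integration is effectively over $r\le8$. Regard $\varpi$ as an independent variable. The trivial bound and $j+1$ integrations by parts in $r$ give, for every $N$,
\[
|\partial_s^i\partial_\varpi^j\partial_\eta^lI|\lesssim\bar\mu^{\,i}(1+\varpi/\bar\mu)^{-j-1}\la\eta/\bar\mu\ra^{-N}.
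\]
Let $\lambda'=(\bar\mu/\Xi)^{1/2}\ge1$. By the chain rule,
\[
|\partial_s^i\partial_\eta^l\tilde\varphi|\lesssim\tau_*\bar\mu^{\,i+1}(1+\varpi)^{-1}\min\{\lambda',\bar\mu/|\eta|\}^l\la\eta/\bar\mu\ra^{-N}.
\]
Using $\Theta\lesssim\bar\mu$ if $\Xi\ge1$, and \eqref{eq:low} if $\Xi\le1$, we find
\[
\tau_*\int(1+\varpi)^{-1}\la\eta/\bar\mu\ra^{-2}\,\dd\eta\lesssim\bar\mu^2\,\Omega_*^{-1}\lambda^{-1}.
\]
We now invert the Fourier transform of $\partial_\eta^l(\eta^j\partial_s^i\tilde\varphi)$ for $l=0$, $j$ and $j+N$. This yields
\[
\la Y\ra^j|\partial_s^i\partial_Y^j\varphi|\lesssim\bar\mu^{\,i+j+3}\,\Omega_*^{-1}\lambda^{-1}\la Y/\lambda'\ra^{-N}\qquad\text{for every }N .
\]
For $-8\le s<0$ we have $\ell\lesssim\ell_*\la Y\ra$, and therefore
\[
\tau^i\ell^j\xi|\partial_t^i\partial_y^jX|\lesssim\xi\varrho^{1-\beta}\lesssim\Xi\la Y\ra\lesssim\bar\mu\la Y/\lambda'\ra .
\]
Since $\lambda'\le\bar\mu^{1/2}\lambda$, Leibniz' rule gives \eqref{eq:claim}.

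\emph{Step 2: $\bar\mu=\mu+\Theta$.} By Step 1 we may assume that $\Xi\gg\bar\mu$. Then $\varrho_*\gg\tau_*$, $\lambda\eqsim1$, and the box lies in $|Y|\eqsim1$. On $\{-8\le s\le0,\ |Y|\eqsim1\}$ the equation reads
\[
\phi_s+v^\flat\phi_Y+\tfrac12v^\flat_Y\phi-\ii(\Theta c^\flat+\tau_*\xi^{\alpha+1})\phi+\ii\Xi^{-1}\phi_{YY}=\tau_*G .
\]
Here $v^\flat=\tau_*v/\ell_*$ is small, $c^\flat=c/c_*\eqsim1$, and both have bounded derivatives. Extend them to all $Y$ with the same properties, and let $\phi^\flat$ be the forward solution of the extended equation. Commuting with $\partial_{s,Y}^\gamma$ and using the $L^2$ estimate, we get
\[
\|\partial^\gamma_{s,Y}\phi^\flat\|_{L^2_Y}\lesssim\tau_*\bar\mu^{|\gamma|}.
\]
The equation then bounds $(\Theta c^\flat+\tau_*\xi^{\alpha+1})\phi^\flat$, so that also $\|\partial^\gamma_{s,Y}\phi^\flat\|_{L^2_Y}\lesssim\Omega_*^{-1}\bar\mu^{|\gamma|+1}$.

Consider a cutoff which is transported by $\partial_s+v^\flat\partial_Y$. Its commutator with the equation is $\Xi^{-1}$ times a first order operator. Apply the energy estimate to a nested sequence of such cutoffs, all vanishing on the support of $G$. Each step gains a factor $\bar\mu/\Xi$. So outside a fixed neighborhood of the $Y$-projection of the box, the bounds for $\phi^\flat$ improve by $(\bar\mu/\Xi)^N$ for every $N$.

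Now multiply $\phi^\flat$ by a cutoff in $Y$ which equals $1$ on that neighborhood and is supported in $|Y|\eqsim1$. The product satisfies \eqref{eq:claim}. It solves the original equation up to $(\bar\mu/\Xi)^N$ times a source of frequency $\bar\mu$. Applying Step 1 to this source, with $N\ge i+j+C$, we obtain \eqref{eq:claim} for $\phi$.

\emph{Step 3: $\bar\mu=\mu$.} By Step 2 we may assume that $\mu\le\Theta$, and then $\mu\lesssim\Xi$. Write $\cP_\xi=\cT_\xi-\ii\xi(c+\xi^\alpha)$. On functions of frequency $\mu$ supported in the box, $\cT_\xi$ costs a factor $(\mu+\mu^2/\Xi)/\tau_*\lesssim\mu/\tau_*$. On the other hand, $\xi(c+\xi^\alpha)\eqsim\Omega_*\gtrsim\Theta/\tau_*$.

Take $N$ terms of the Neumann series in $\cT_\xi$. Their sum is supported in the box and satisfies \eqref{eq:claim}. It solves the equation up to $(\mu/\Theta)^N$ times a source of frequency $\mu$. Applying Step 2 to this source, with $N\ge i+j+C$, proves \eqref{eq:claim} with $\bar\mu=\mu$.

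\emph{Step 4: Summation.} Decompose $\hat F$ by the partition of unity. Expand each piece in a Fourier series in $(s,Y)$, multiplied by a cutoff to the enlarged box. The term with index $\mathbf k\in\mathbb Z^2$ is a function of frequency $\la\mathbf k\ra$ times a coefficient. If $F\in S_{i+j+l+C+3}(\Omega\omega)$, that coefficient is
\[
\lesssim\Omega_*\omega_*\la\tau_*\xi\ra^{-l}\la\mathbf k\ra^{-i-j-C-3}.
\]
By \eqref{eq:claim}, the contribution of the box to $\la\tau\xi\ra^l\tau^i\ell^j|\partial_t^i\partial_y^j\hat b|$ is therefore
\[
\lesssim\omega_*\lambda^{-1}\la Y/\lambda\ra^{-3}\lesssim\omega_*\min\{1,\ell_*/|y|\}\,\la y/(\lambda\ell_*)\ra^{-2}.
\]
Put $\bar\xi=\min\{\xi,1\}$. Since $\lambda\ell_*=\ell_*+(\tau_*/\xi)^{1/2}$, we have
\[
1+\bar\xi y^2\lesssim(1+\bar\xi\ell_*^2)\la y/(\lambda\ell_*)\ra^2 .
\]
Also $\tau\lesssim\tau_*$. Hence $\Gamma_*\la y/(\lambda\ell_*)\ra^{-2}\lesssim\Gamma(t,y,\xi)$.

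By \eqref{eq:num}, $A=\ell^{-\gamma_0}$ with $0<\gamma_0<1$. So for fixed $\tau_*\gtrsim\tau$,
\[
\sum_{\ell_*}A_*\min\{1,\ell_*/|y|\}\lesssim\big(\tau_*^{1-\beta/2}+|y|\big)^{-\gamma_0}\lesssim A(t,y).
\]
At most $C|\log\tau|$ values of $\tau_*$ contribute, and we conclude that $b=O(\omega)$.

Where $\xi\ell^2\ge\tau$, this bound implies $\partial_z^{-1}b_{yy}=O(\omega/\tau)$. Where $\xi\ell^2\le\tau$, the same follows from the equation $\cP b=F$ and \eqref{eq:low}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
Agmon, S. and Nirenberg, L., (1963), \emph{Properties of solutions of ordinary differential equations in Banach space}. Comm. Pure Appl. Math., 16, 121--239.

\bibitem{ABC}
Alp\"oge, L., Buckmaster, T. and Coiculescu, M.P., (2026), \emph{Extending the C\'ordoba--Mart\'inez-Zoroa IPM blow-up to uniformly space-time smooth forcing}. arXiv:2609.16470.

\bibitem{BBN1}
Borluk, H., Bruell, G. and Nilsson, D., (2022), \emph{Traveling waves and transverse instability for the fractional Kadomtsev--Petviashvili equation}. Stud. Appl. Math., 149(1), 95--123.

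\bibitem{BBN2}
Borluk, H., Bruell, G. and Nilsson, D., (2023), \emph{Lump solutions of the fractional Kadomtsev--Petviashvili equation}. arXiv:2304.10257.

\bibitem{Bozgan}
Bozgan, F., (2025), \emph{Global well-posedness and blow-up for the fifth order $L^2$-critical KP-I equation}. arXiv:2503.22778.

\bibitem{CGSS}
Cao-Labora, G., G\'omez-Serrano, J., Shi, J. and Staffilani, G., (2025), \emph{A note on the existence of self-similar profiles of the hydrodynamic formulation of the focusing nonlinear Schr\"odinger equation}. arXiv:2503.16813.

\bibitem{CM}
C\'ordoba, D. and Mart\'inez-Zoroa, L., (2024), \emph{Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source}. arXiv:2410.22920.

\bibitem{FL}
Frank, R.L. and Lenzmann, E., (2013), \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}. Acta Math., 210(2), 261--318.

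\bibitem{KiPe}
Kivshar, Yu.S. and Pelinovsky, D.E., (2000), \emph{Self-focusing and transverse instabilities of solitary waves}. Phys. Rep., 331, 117--195.

\bibitem{KP}
Klein, C. and Peter, R., (2013), \emph{Numerical study of blow-up in solutions to generalized Kadomtsev--Petviashvili equations}. arXiv:1310.5215.

\bibitem{KS}
Klein, C. and Saut, J.-C., (2012), \emph{Numerical study of blow up and stability of solutions of generalized Kadomtsev--Petviashvili equations}. J. Nonlinear Sci., 22, 763--811.

\bibitem{Kon}
Kondrat'ev, V.A., (1967), \emph{Boundary value problems for elliptic equations in domains with conical or angular points}. Trans. Moscow Math. Soc., 16, 227--313.

\bibitem{Kuz}
Kuznetsov, E.A., (2022), \emph{Instability of solitons and collapse of acoustic waves in media with positive dispersion}. arXiv:2203.06737.

\bibitem{LR}
Lei, Z. and Ren, X., (2026), \emph{Finite-time blowup for Navier--Stokes with smooth forcing, Parts I and II}. arXiv:2609.35406 and arXiv:2611.06869.

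\bibitem{LPS}
Linares, F., Pilod, D. and Saut, J.-C., (2018), \emph{The Cauchy problem for the fractional Kadomtsev--Petviashvili equations}. SIAM J. Math. Anal., 50(3), 3172--3209.

\bibitem{Liu}
Liu, Y., (2001), \emph{Blow up and instability of solitary-wave solutions to a generalized Kadomtsev--Petviashvili equation}. Trans. Amer. Math. Soc., 353, 191--208.

\bibitem{MRRS}
Merle, F., Rapha\"el, P., Rodnianski, I. and Szeftel, J., (2022), \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}. Invent. Math., 227, 247--413.

\bibitem{OS}
Ostrovsky, L.A. and Shrira, V.I., (1976), \emph{Instability and self-refraction of solitons}. Sov. Phys. JETP, 44, 738--743.

\bibitem{Saut}
Saut, J.-C., (1993), \emph{Remarks on the generalized Kadomtsev--Petviashvili equations}. Indiana Univ. Math. J., 42, 1011--1026.

\bibitem{TZ}
Trubnikov, B.A. and Zhdanov, S.K., (1987), \emph{Unstable quasi-gaseous media}. Phys. Rep., 155, 137--230.

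\bibitem{TF}
Turitsyn, S.K. and Falkovich, G.E., (1985), \emph{Stability of magnetoelastic solitons and self-focusing of sound in antiferromagnets}. Sov. Phys. JETP, 62, 146--152.

\bibitem{Wein}
Weinstein, M.I., (1985), \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}. SIAM J. Math. Anal., 16, 472--491.

\bibitem{ZK}
Zakharov, V.E. and Kuznetsov, E.A., (1986), \emph{Quasiclassical theory of three-dimensional wave collapse}. Sov. Phys. JETP, 64, 773--780.

\end{thebibliography}
\end{document}
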